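\documentclass{llncs}
\usepackage{amsmath,amssymb}
\renewcommand\paragraph[1]{\smallskip\noindent\textbf{#1.}}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\A{\mathcal A}
\newcommand\CA{\tilde{\mathcal A}}
\newcommand\HH{\mathcal H}
\newcommand\Cost{\mathsf{Cost}}
\newcommand\Val{\mathsf{Val}}
\newcommand\Reach{\mathsf{Reach}}
\newcommand\TBReach{\mathsf{TBReach}}
\newcommand\RReach{\mathsf{RReach}}

\title{Short Proofs for Priced Timed Games\\ with Negative Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  In a priced timed game, one player tries to reach a target of a
  timed automaton cheaply and the other opposes her. Brihaye,
  Geeraerts, Krishna, Manasa, Monmege and Trivedi showed that one-clock
  games with two price-rates from $\{-d,0,d\}$ can be solved in
  pseudo-polynomial time, and that three kinds of reachability
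  objectives are undecidable with more clocks. We give short,
  self-contained proofs of both theorems. The first follows from an
  inequality about a single move, which transfers every strategy of
  either player from a discrete abstraction to the timed game. The
  second follows from one reduction shared by all the objectives. The
  proofs also give slightly more: any two rates $p^-\le0\le p^+$ are
  allowed, and three clocks replace five in the time-bounded case.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} describe real-time systems by means of clocks
that can be tested and reset. Charging for delays and transitions, and
sharing the locations between two players, yields \emph{priced timed
games} (PTGs), a standard model for the synthesis of optimal
controllers. Negative prices account for resources that can be gained as
well as spent.

Brihaye et al.~\cite{Source} proved two theorems on these games. The
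positive one solves \emph{one-clock bi-valued} PTGs in pseudo-polynomial
time. The negative one shows that constrained-price, bounded-time and
repeated reachability are undecidable. We reprove both, as
Theorems~\ref{thm:dec} and~\ref{thm:undec}. The only result that we use
without proof is the undecidability of halting for two-counter
machines~\cite{Min67}.

\paragraph{Related work}
Semi-algorithms for PTGs were given in~\cite{ABM04,BCFL04}.
Undecidability was shown for five clocks in~\cite{BBR05}, for three
in~\cite{BBM06}, and for two with negative rates in~\cite{BCJ09}.
Guilmant et al.~\cite{GOVW} proved the value problem undecidable for two
clocks and nonnegative prices under a time bound. Their reduction uses
rates other than $0$ and $1$.

With one clock, rates $0$ and $d$ were first treated in~\cite{BBR05}.
Arbitrary rates make the problem PSPACE-hard~\cite{FIS20}. They admit a
pseudo-polynomial algorithm under a restriction on cycles with
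resets~\cite{BGHLM22}, and in general an algorithm that is exponential
for unary prices~\cite{MPR25}. Mean-payoff games with rates $0$ and $1$
are solved in~\cite{GJKT16}. None of these results gives
Theorem~\ref{thm:dec}, and the only earlier proof of it that we know is
the one in~\cite{Source}.

\paragraph{Contributions}
The proof of the positive theorem in~\cite{Source} passes through two
restricted classes of strategies, called $\eta$-region-uniform and
$\eta$-convergent. Each class needs its own rounding of plays, a
five-part induction, a consistency lemma and an error estimate. Infinite
values are treated separately. We remove both classes and everything
that depends on them. A player runs a play of the abstraction beside the
real one, and one inequality (Lemma~\ref{lem:step}) compares their
costs. It serves both players, all pairs of rates, and finite and
infinite values alike.

The abstraction is essentially that of~\cite{Source}, which builds
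on~\cite{BBL08,LMS04}. The direction of rounding and the geometrically
decreasing errors also come from~\cite{Source}, and our potential $\Phi$
generalises a correction term used in its appendix. What is new is their
use in a direct, move-by-move simulation. We also do not assume a
bounded clock. The periodic resets that justify this assumption
in~\cite{Source} would let the opponent wait forever, as explained
in~\cite{MPR25}.

For the negative theorem, \cite{Source} builds increment, decrement and
zero-test modules separately for each objective. We simulate the machine
once, in an unpriced game whose guards are linear equations, and then
enforce any such equation with one three-location gadget. The encoding
of the counters and the zero test follow~\cite{GOVW}. The gadget is a
form of the clock-preserving modules of~\cite{BBM06}. The exit that
deters the opponent from waiting, and the loop that amplifies errors,
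are taken from~\cite{Source}.

\section{Reachability-cost games on priced game graphs}

A \emph{priced game graph} is a possibly infinite directed multigraph
with real prices on its edges and a set of target vertices. Each vertex
belongs to Player~1 (she) or Player~2 (he), and its owner picks the next
edge. The cost $\Cost(r)$ of a finite path $r$ is the sum of its prices.
A play stops at the first target, and its payoff is then its cost. A
play that is infinite, or stuck outside the targets, has payoff
$+\infty$. Strategies may depend on the whole history.

The upper value $\overline\Val(v)$ is the infimum of the upper bounds on
the payoff that Player~1 can enforce from $v$. The lower value
$\underline\Val(v)\le\overline\Val(v)$ is the supremum of the lower
bounds that Player~2 can enforce. The game is \emph{determined} if the
two agree everywhere, and we then write $\Val$. A strategy of Player~1
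is \emph{$\varepsilon$-optimal} from $v$ if it enforces payoff at most
$\Val(v)+\varepsilon$, and \emph{optimal} if this holds for
$\varepsilon=0$. The next argument is due to Gale and
Stewart~\cite{GS53}; see also~\cite{BGHLM22}.

\begin{lemma}\label{lem:det}
  Let $C\subseteq\R$. From any vertex, either Player~1 can force a
  payoff in $C$, or Player~2 can force a payoff outside $C$. Hence every
  priced game graph is determined.
\end{lemma}
\begin{proof}
  Call a history \emph{safe} if Player~1 cannot force a payoff in $C$
  from it. All her moves preserve safety. If Player~2 has a move, then
  one of his moves preserves safety. From a safe start he can therefore
  keep the history safe, and the payoff is then outside $C$. Taking
  $C=(-\infty,K]$ shows that $K<\overline\Val(v)$ implies
  $K\le\underline\Val(v)$. \qed
\end{proof}

Like~\cite{Source}, we solve finite graphs by the value iteration
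of~\cite{BGHM15}. To handle unbounded delays, we allow an edge of
Player~2 to be \emph{elastic}: it has a base price $w$ and an integer
step $p>0$, and he may take it at any price $w+jp$ with $j\in\N$. To
\emph{compute a strategy} means to output a table from which a fixed
procedure finds the next move, in time polynomial in the sizes of the
table and the history.

\begin{theorem}\label{thm:finite}
  Consider a finite game graph with integer prices, possibly with
  elastic edges. Its values, and a strategy of Player~1 that is optimal
  from every vertex of finite value, can be computed in
  pseudo-polynomial time. The time is polynomial if all prices are
  nonnegative.
\end{theorem}

Apart from the elastic edges this is known~\cite{BGHM15,KBB08}.
Appendix~\ref{app:finite} gives a full proof.

\section{Priced timed games}

A PTG $\A$ has finitely many clocks, locations and transitions. A
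location $\ell$ has an owner, an invariant and a rate
$\omega(\ell)\in\Z$, and may be a target. A transition $a$ has a source,
a destination, a guard, a set of clocks to reset and a price
$\omega(a)\in\Z$. Guards and invariants are conjunctions of comparisons
of a clock, or of a difference of clocks, with a natural number.

The game is played on the graph of \emph{configurations} $(\ell,\nu)$,
where the valuation $\nu$ gives the clocks nonnegative real values that
satisfy the invariant of $\ell$. The owner of $\ell$ chooses a delay
$t\ge0$ and a transition $a$ from $\ell$ such that $\nu+t$ satisfies the
invariant of $\ell$ and the guard of $a$. The resets are then applied,
and the result must be a configuration. The price of the move is
$\omega(\ell)t+\omega(a)$.

We consider three objectives for Player~1, where $K,T\in\N$,
$\eta\in\R_{\ge0}$ and ${\bowtie}\in\{\le,<,=,>,\ge\}$.
\begin{enumerate}
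\item $\Reach({\bowtie}K)$: reach a target with cost ${}\bowtie K$.
\item $\TBReach(K,T)$: reach a target with cost at most $K$ within $T$
  time units.
\item $\RReach(\eta)$: visit targets infinitely often, each time with
  accumulated cost in $[-\eta,\eta]$. For this objective, plays do not
  stop at targets.
\end{enumerate}

\begin{theorem}\label{thm:undec}
  It is undecidable whether Player~1 has a winning strategy for
  \begin{enumerate}
  \item $\Reach({\bowtie}K)$ with two clocks, for each fixed $\bowtie$
    and $K$;
  \item $\TBReach(K,T)$ with three clocks and rates in $\{0,1\}$, even
    for $(K,T)=(14,30)$;
  \item $\RReach(\eta)$ with three clocks, for each fixed $\eta$.
  \end{enumerate}
  This holds even if all transitions have price $0$.
\end{theorem}

We call a one-clock PTG \emph{bi-valued} (a 1BPTG) if its rates lie in
$\{p^-,p^+\}$ for two distinct integers $p^-\le0\le p^+$. Transition
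prices are unrestricted. This includes the games of~\cite{Source}, whose
two rates come from $\{-d,0,d\}$. The algorithms below take an initial
configuration with a rational clock value, and a rational
$\varepsilon>0$. \emph{Pseudo-polynomial} means polynomial when the
integers of the input are written in unary.

\begin{theorem}\label{thm:dec}
  The following statements hold.
  \begin{enumerate}
  \item Every 1BPTG is determined.
  \item Its value is computable in pseudo-polynomial time.
  \item When the value is finite, so is an $\varepsilon$-optimal
    strategy of Player~1.
  \item Both computations take polynomial time if the rates are in
    $\{0,1\}$ and the transition prices are nonnegative.
  \end{enumerate}
\end{theorem}

\section{Undecidability results}

We prove Theorem~\ref{thm:undec}. Fix a two-counter machine whose
counters start at $0$. Each non-halting state has either one increment
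instruction, or a zero instruction and a decrement instruction on the
same counter. An increment is always \emph{correct}, a zero instruction
is correct if the counter is $0$, and a decrement is correct if the
counter is positive. It is undecidable whether the unique correct run
halts~\cite{Min67}.

Attach the primes $2$ and $3$ to the two counters. For an instruction
$e$ on the counter with prime $m$, let $q_e$ be $\frac1{5m}$, $\frac m5$
or $\frac15$ according as $e$ is an increment, a decrement or a zero
instruction. Let $P_e=\{2,3,5\}$, except that $m$ is removed for a zero
instruction. The product of the $q_e$ along $k$ instructions is
$u=2^{-n_1}3^{-n_2}5^{-k}$, where $n_1,n_2\in\Z$ are the resulting
counter values. If all instructions before the last one, $e$, are
correct, then unique factorisation gives
\begin{equation}\label{eq:audit}
  e\text{ is correct}\iff 1/u\text{ is a product of primes from }P_e .
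\end{equation}

\paragraph{A game with equations}
We first define an unpriced game $\HH$ with clocks $x,y$, initially $0$,
and invariant $x\le1\wedge y\le1$ everywhere. Some transitions of
Player~1 are guarded by an equation $E=0$ and reset $Y$, where $(X,Y)$
is $(x,y)$ or $(y,x)$ and
\[ E=r_1(1-X)+r_2(X-Y)+r_3Y . \]
Each state of the machine is a location of Player~1, entered with
$(x,y)=(1-u,0)$. The halting state is a target. For each instruction $e$
from $s$ to $s'$, with $q_e=\alpha/\beta$ in lowest terms, we add
locations $D_e,F_e,A_e$.
\begin{itemize}
\item A transition from $s$ to $D_e$ has $(X,Y)=(x,y)$ and
  $r=(\beta-\alpha,0,-\alpha)$. It forces the delay $(1-q_e)u$, and so
  replaces $u$ by $q_eu$.
\item $D_e$ belongs to Player~2 and has invariant $y=0$. He either
  continues to $s'$ or demands an \emph{audit} by moving to $F_e$.
\item $F_e$ belongs to Player~1. Its only transition has guard $x=1$,
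  resets $x$, and enters $A_e$ with $(x,y)=(0,u)$.
\item $A_e$ belongs to Player~1. For each $m\in P_e$ it has a loop with
  $(X,Y)=(y,x)$ and $r=(0,m-1,-1)$, which replaces $u$ by $mu$ provided
  $mu\le1$. A transition with guard $x=0\wedge y=1$ leads to a target.
\end{itemize}

\begin{lemma}\label{lem:H}
  Player~1 can force a target in $\HH$ if and only if the machine halts.
  Every play of $\HH$ lasts at most two time units.
\end{lemma}
\begin{proof}
  She can pass an audit exactly when $1/u$ is a product of primes from
  $P_e$. By~\eqref{eq:audit}, if the machine halts she wins by following
  its run. Otherwise Player~2 wins by auditing the first incorrect
  instruction, if there is one. For the duration, $x$ is not reset
  before the move into $A_e$, and $y$ is not reset after it. \qed
\end{proof}

\paragraph{Replacing equations by prices}
Remove the equation and the reset from each such transition, and
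redirect it to a new location \emph{Check} of Player~2, with invariant
$x\le1\wedge y\le1$. There $0\le Y\le X\le1$. Player~2 may
\emph{accept}, which resets $Y$ and leads to the original destination.
He may instead \emph{contest} with a sign $\pm$ of his choice. A contest
is built from \emph{laps}
\[
  \ell_1\xrightarrow{X=1,\ X:=0}\ell_2\xrightarrow{Y=1,\ Y:=0}
  \ell_3\xrightarrow{z=1,\ z:=0}\cdots
\]
where $z$ is a third clock. A lap entered with $z=0$ spends the times
\[ 1-X,\qquad X-Y,\qquad Y \]
in its three locations, where $X,Y$ are the values on entry. It lasts
one time unit and restores all three clocks. Prices not mentioned below
are $0$.

For each objective we check two facts. If Player~1 violates an equation,
Player~2 wins by contesting at once. If she respects it, she wins unless
he accepts at once. It follows that she wins the PTG exactly when she
wins $\HH$, and Lemma~\ref{lem:H} concludes. Note that all our equations
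have $|r_i|\le14$ and $|r_3-r_1|\le15$.

\paragraph{Bounded-time reachability objective}
Reset $z$ on entering Check, and add the invariant $z=0$ there. A
contest consists of $28$ laps followed by a target. Location $\ell_i$
has rate $1$ in exactly $14\pm r_i$ of these laps. The contest costs
$14\pm E$ and ends by time $30$. Hence $\TBReach(14,30)$ is met for both
signs if and only if $E=0$.

\paragraph{Repeated reachability objective}
Use the same Check, and give the targets of $\HH$ an unguarded loop. A
contest, of either sign, repeats forever a single lap with rates
$r_1,r_2,r_3$, in which $\ell_1$ is a target. The costs at its
successive visits are $0,E,2E,\dots$, and these stay in $[-\eta,\eta]$
if and only if $E=0$.

\paragraph{Constrained-price reachability objectives}
We begin with $\Reach({\le}0)$, and must do without $z$. A contest is
one lap, with $Y$ in place of $z$, followed by a target. Its three
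delays are now $1-X$, $X-Y$ and $1$. With rates $\pm(r_1-r_3)$,
$\pm(r_2-r_3)$ and $\pm r_3$, it costs $\pm E$.

Player~2 can now wait in Check, so we give Check the rate $-15$. We also
give Player~1 an \emph{exit} from each of her locations of $\HH$. It
leads to a target through a location of rate $1$, where she must spend a
positive time of her choice.

If Player~2 never waits, an exit has positive cost, and so has a contest
of a violated equation with the right sign. Conversely, suppose that
Player~1 respects an equation and he waits for $t\ge0$. Then $E$ becomes
$(r_3-r_1)t$, so a contest ends with cost $-15t\pm(r_3-r_1)t\le0$. If he
accepts after $t>0$, the cost is negative when the play next reaches a
target or one of her locations. In the latter case she wins by a short
enough exit. This settles $\Reach({\le}0)$.

The other comparisons need only extra locations just before the target.
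For $\Reach({=}0)$, let Player~1 spend any time at rate $1$. For
$\Reach({<}0)$, let Player~2 spend any positive time at rate $-1$.
Negating all rates gives $\Reach({\ge}0)$ and $\Reach({>}0)$. A final
stay of exactly one time unit at rate $K$ moves the threshold to $K$.

One may prefer to count the payoff $+\infty$ as satisfying ${>}K$ and
${\ge}K$. These objectives are then the complements of $\Reach({\le}K)$
and $\Reach({<}K)$, and undecidability follows from Lemma~\ref{lem:det}
by exchanging the owners of all locations. This completes the proof of
Theorem~\ref{thm:undec}.

\section{One-clock bi-valued priced timed games}

We prove Theorem~\ref{thm:dec}. Fix a 1BPTG $\A$ and put
$\Delta=p^+-p^-$.

\subsection{The corner game}

Choose a set of \emph{borders} in $\R_{\ge0}$ that contains $0$ and all
constants of guards and invariants, is unbounded, and is finite in every
bounded interval. A \emph{region} is a single border, or the open
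interval between two consecutive borders. Whether a move from a
configuration is legal depends only on its transition and on the region
in which its delay ends.

An open region $(b_1,b_2)$ has a left \emph{corner} $b_1^+$ and a right
corner $b_2^-$. The region $\{b\}$ has one corner $b$, which is both
left and right. Corners are formal symbols, ordered along the line with
$b^-<b<b^+$. We write $\hat c$ for the border underlying a corner $c$.

The \emph{corner game} $\CA$ has a vertex $(\ell,c)$ whenever the region
of $c$ satisfies the invariant of $\ell$. Owners and targets are those
of $\A$. A move from $(\ell,c)$ consists of a corner $c'\ge c$ and a
transition $a$ from $\ell$ that is legal in the region of $c'$. Its
price is $\omega(\ell)(\hat c'-\hat c)+\omega(a)$. It leads to the
destination of $a$, with corner $0$ if $a$ resets the clock and $c'$
otherwise.

\subsection{Reduction to the corner game}

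We pair a clock value $\nu$ with a corner $c$ of its region, and measure
the gap $g=\hat c-\nu$ by the potential
\[ \Phi(g)=\max(p^-g,\;p^+g). \]
Since $p^-\le0\le p^+$, we have $0\le\Phi(g)\le\Delta|g|$. The next
lemma says that a delay in either game can be answered in the other, the
potential paying for the difference in price.

\begin{lemma}\label{lem:step}
  Let $c$ be a corner of the region of $\nu$, let $p\in\{p^-,p^+\}$ and
  let $\delta>0$. For every $\nu'\ge\nu$ there is $c'\ge c$, and for
  every $c'\ge c$ there is $\nu'\ge\nu$, such that $c'$ is a corner of
  the region of $\nu'$ and
  \begin{equation}\label{eq:step}
    p(\nu'-\nu)+\Phi(\hat c'-\nu')\;\le\;
    p(\hat c'-\hat c)+\Phi(\hat c-\nu)+\delta .
  \end{equation}
\end{lemma}
\begin{proof}
  Put $\psi(g)=\Phi(g)-pg$. Then~\eqref{eq:step} reads
  $\psi(\hat c'-\nu')\le\psi(\hat c-\nu)+\delta$, where
  \[
    \psi(g)=\Delta\max(-g,0)\ \text{ if }p=p^+,\qquad
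    \psi(g)=\Delta\max(g,0)\ \text{ if }p=p^- .
  \]

  Let $\nu'$ be given. Take for $c'$ the right corner of its region if
  $p=p^+$, and the left corner if $p=p^-$. Then $\psi(\hat c'-\nu')=0$,
  and we are done unless $c'<c$. That happens only if $p=p^-$ and
  $\nu,\nu'$ share a region. In that case take $c'=c$ instead: the gap
  does not increase, and $\psi$ is nondecreasing.

  Let $c'$ be given. If $c'=c$, take $\nu'=\nu$. If $c'>c$, take
  $\nu'=\max(\nu,b-\theta)$, $b$ or $b+\theta$ according as $c'$ is
  $b^-$, $b$ or $b^+$. Here $0<\theta\le\delta/\Delta$ is less than the
  distance from $b$ to any other border. Then $\nu'\ge\nu$ lies in the
  region of $c'$, and $\psi(\hat c'-\nu')\le\Delta\theta\le\delta$. \qed
\end{proof}

\begin{proposition}\label{prop:transfer}
  Let $c_0$ be a corner of the region of $\nu_0$, and let
  $\varepsilon>0$. If a player can enforce a bound on the payoff from
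  $(\ell,c_0)$ in $\CA$, then that player can enforce it from
  $(\ell,\nu_0)$ in $\A$ with a loss of at most
  $\Delta|\hat c_0-\nu_0|+\varepsilon$. In particular,
  $\Val_\A(\ell,b)=\Val_{\CA}(\ell,b)$ at every border $b$.
\end{proposition}
\begin{proof}
  Consider Player~1, with a strategy $\tilde\sigma$ in $\CA$. Beside the
  real play $r$ she keeps a play $\tilde r$ of $\CA$ that uses the same
  transitions. Its current corner $c$ is always a corner of the region
  of the current clock value $\nu$. On her turn she extends $\tilde r$
  by $\tilde\sigma$, and Lemma~\ref{lem:step} gives her real move. On
  the opponent's turn she observes his real move, and the lemma gives
  the extension of $\tilde r$. The answering move is legal, because both
  delays end in the same region. In round $k=1,2,\dots$ she uses
  $\delta=\varepsilon2^{-k}$.

  By~\eqref{eq:step}, the delays of round $k$ increase the quantity
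  \[ \Cost(r)-\Cost(\tilde r)+\Phi(\hat c-\nu) \]
  by at most $\varepsilon2^{-k}$. Transition prices cancel, and a reset
  replaces the nonnegative last term by $0$. So at all times
  \[ \Cost(r)\le\Cost(\tilde r)+\Delta|\hat c_0-\nu_0|+\varepsilon . \]
  The two plays reach a target together, get stuck together, or are both
  infinite. Since $\tilde r$ follows $\tilde\sigma$, the claim holds for
  Player~1.

  For Player~2, apply the same construction to the negated prices, whose
  rates are $-p^+\le0\le-p^-$. It gives
  $\Cost(r)\ge\Cost(\tilde r)-\Delta|\hat c_0-\nu_0|-\varepsilon$. \qed
\end{proof}

\subsection{Computing values and strategies}

Item~1 of Theorem~\ref{thm:dec} is Lemma~\ref{lem:det}. For the other
items, let $\nu_0$ be the initial clock value, and let $M$ be the least
integer that bounds $\nu_0$ and all constants. Take as borders $0$,
$\nu_0$, the constants, and all integers from $M$ on.

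All corners above $M$ allow the same transitions with the same delays
$0,1,2,\dots$, so we identify them with $M^+$. This leaves polynomially
many vertices. A move from a location $\ell$ with $c'=M^+$ now stands
for a family of parallel edges, with prices $w+j\,\omega(\ell)$ for
$j\in\N$. We represent each family as follows.
\begin{itemize}
\item If Player~2 owns $\ell$ and $\omega(\ell)>0$, it is an elastic
  edge.
\item If Player~1 owns $\ell$ and $\omega(\ell)<0$, she pays $w$ to
  enter a new vertex of her own. That vertex has a loop of price
  $\omega(\ell)$ and a free edge to the destination. Looping forever is
  of no use to her.
\item Otherwise $j=0$ is best for the owner, and we keep only that edge.
  A strategy of the other player treats any $j$ as $0$ and loses nothing.
\end{itemize}
Values and the bounds enforced by strategies are preserved. After
multiplying the prices by the denominator of $\nu_0$, we have a finite
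graph of polynomial size with pseudo-polynomial integer prices. Under
the hypothesis of item~4 these prices are nonnegative.
Theorem~\ref{thm:finite} computes its value and, when that is finite, an
optimal strategy. By Proposition~\ref{prop:transfer}, this gives the
value of $\A$ and, through the explicit answers of Lemma~\ref{lem:step},
an $\varepsilon$-optimal strategy. This completes the proof of
Theorem~\ref{thm:dec}.

\begin{remark}
  One strategy can serve all real initial clock values. Take as borders
  all multiples of $1/D$, where $D=\lceil2\Delta/\varepsilon\rceil$, and
  start $\tilde r$ at a nearest corner of the initial region.
  Proposition~\ref{prop:transfer}, applied to both players, shows that
  the resulting strategy is $2\varepsilon$-optimal from every
  configuration of finite value. The computation is the same, with steps
  $\omega(\ell)/D$, and remains pseudo-polynomial. In the case of
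  item~4, adding only the multiple of $1/D$ nearest to the actual
  initial value keeps the time polynomial.
\end{remark}

\section{Conclusion}

The positive theorem of~\cite{Source} rests on two properties of the
potential $\Phi$. Each rate is one of its two slopes, which gives
Lemma~\ref{lem:step}, and it is nonnegative, which lets us discard it at
resets and targets. The negative theorem rests on the fact that the
three delays of a lap span all affine functions of two clocks. Its three
objectives differ only in how a nonzero value of such a function is
punished.

\begin{thebibliography}{99}
\bibitem{ABM04} R.~Alur, M.~Bernadsky, P.~Madhusudan. Optimal
  reachability for weighted timed games. ICALP 2004.
\bibitem{AD94} R.~Alur, D.~L.~Dill. A theory of timed automata.
  \emph{Theor. Comput. Sci.} 126(2), 1994.
\bibitem{BCJ09} J.~Berendsen, T.~Chen, D.~N.~Jansen. Undecidability of
  cost-bounded reachability in priced probabilistic timed automata.
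  TAMC 2009.
\bibitem{BBM06} P.~Bouyer, T.~Brihaye, N.~Markey. Improved
  undecidability results on weighted timed automata. \emph{Inf. Process.
  Lett.} 98(5), 2006.
\bibitem{BBL08} P.~Bouyer, E.~Brinksma, K.~G.~Larsen. Optimal infinite
  scheduling for multi-priced timed automata. \emph{Formal Methods Syst.
  Des.} 32(1), 2008.
\bibitem{BCFL04} P.~Bouyer, F.~Cassez, E.~Fleury, K.~G.~Larsen. Optimal
  strategies in priced timed game automata. FSTTCS 2004.
\bibitem{BBR05} T.~Brihaye, V.~Bruy\`ere, J.-F.~Raskin. On optimal timed
  strategies. FORMATS 2005.
\bibitem{BGHLM22} T.~Brihaye, G.~Geeraerts, A.~Haddad, E.~Lefaucheux,
  B.~Monmege. One-clock priced timed games with negative weights.
  \emph{Log. Methods Comput. Sci.} 18(3), 2022.
\bibitem{BGHM15} T.~Brihaye, G.~Geeraerts, A.~Haddad, B.~Monmege. To
  reach or not to reach? Efficient algorithms for total-payoff games.
  CONCUR 2015. arXiv:1407.5030.
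\bibitem{Source} T.~Brihaye, G.~Geeraerts, S.~N.~Krishna, L.~Manasa,
  B.~Monmege, A.~Trivedi. Adding negative prices to priced timed games.
  CONCUR 2014. Corrected full version: arXiv:1404.5894.
\bibitem{FIS20} J.~Fearnley, R.~Ibsen-Jensen, R.~Savani. One-clock
  priced timed games are PSPACE-hard. LICS 2020. arXiv:2001.04458.
\bibitem{GS53} D.~Gale, F.~M.~Stewart. Infinite games with perfect
  information. In \emph{Contributions to the Theory of Games II},
  Princeton University Press, 1953.
\bibitem{GJKT16} S.~Guha, M.~Jurdzi\'nski, S.~N.~Krishna, A.~Trivedi.
  Mean-payoff games on timed automata. FSTTCS 2016. arXiv:1607.08480.
\bibitem{GOVW} Q.~Guilmant, J.~Ouaknine, I.~Vialard, A.~Wuttke.
  (Un)decidability of two-clock weighted timed games. arXiv:2507.10550.
\bibitem{KBB08} L.~Khachiyan, E.~Boros, K.~Borys, K.~Elbassioni,
  V.~Gurvich, G.~Rudolf, J.~Zhao. On short paths interdiction problems:
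  total and node-wise limited interdiction. \emph{Theory Comput. Syst.}
  43(2), 2008.
\bibitem{LMS04} F.~Laroussinie, N.~Markey, Ph.~Schnoebelen. Model
  checking timed automata with one or two clocks. CONCUR 2004.
\bibitem{Min67} M.~L.~Minsky. \emph{Computation: Finite and Infinite
  Machines}. Prentice-Hall, 1967.
\bibitem{MPR25} B.~Monmege, J.~Parreaux, P.-A.~Reynier. Decidability of
  one-clock weighted timed games with arbitrary weights. \emph{Log.
  Methods Comput. Sci.} 21(1), 2025.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

Let the graph have $n$ vertices, with all ordinary and base prices in
$[-W,W]$, where $W\ge1$. Let $f$ map vertices to $\Z\cup\{\pm\infty\}$.
Define $Ff(v)$ to be $0$ at a target and $+\infty$ at any other vertex
without moves. Elsewhere, let it be the minimum (for Player~1) or the
supremum (for Player~2) of $w+f(v')$ over the moves from $v$, where $w$
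is the price paid and $v'$ the successor. An elastic edge thus
contributes $+\infty$, unless $f(v')=-\infty$. Following~\cite{BGHM15},
start from $f_0=+\infty$ and put
\[
  f_{i+1}(v)=\begin{cases}-\infty&\text{if }f_i(v)<-nW,\\
  Ff_i(v)&\text{otherwise.}\end{cases}
\]

\paragraph{Termination}
The update is monotone, so $f_0\ge f_1\ge\cdots$. When an entry first
becomes finite, it is $0$ or exceeds an existing finite entry by at most
$W$. Finite entries are therefore at most $nW$, and each entry changes
at most $2nW+3$ times. Hence $f_{N+1}=f_N$ for some $N\le n(2nW+3)$. We
show that $f_N=\Val$.

\paragraph{Strategy of Player 2}
We have $f_N\le Ff_N$, and each supremum in $Ff_N$ is attained or equals
$+\infty$. So for any real $K\le f_N(v)$, Player~2 can play from $v$ so
that the cost so far, plus $f_N$ of the current vertex, stays at least
$K$. This enforces payoff at least $K$.

\paragraph{Strategy of Player 1}
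By induction on $i$, we construct for every integer $K\ge f_i(v)$ a
strategy $\sigma_{i,v,K}$ that enforces payoff at most $K$ from $v$.
There is nothing to do for $i=0$, or if $v$ is a target.

Suppose that $f_{i+1}(v)=Ff_i(v)$. If $v$ is hers, she takes a
minimising edge. Whoever moves, the price $w$ and the successor $v'$
satisfy $f_i(v')\le K-w$, and she continues with $\sigma_{i,v',K-w}$.

Otherwise $f_i(v)<-nW$. She keeps a record of the play and applies
$\sigma=\sigma_{i,v,-nW-1}$ to that record. The first $|K|$ times that
the record ends with a cycle of negative cost, she erases this cycle.
The record remains consistent with $\sigma$ and is shortened finitely
often, so it reaches a target with cost below $-nW$. Every price is at
least $-W$, so the partial costs of the final record reach a new minimum
more than $n$ times. Two of these minima occur at the same vertex. Thus
a negative cycle was left in the record, and all $|K|$ erasures must
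have been used. The real cost is therefore at most $-|K|\le K$.

Each level of this recursion calls the level below once, on a history no
longer than its own. So the table $f_0,\dots,f_N$ gives the next move in
polynomial time. If no value is $-\infty$, the second case never arises,
and the counter $i$ is all the memory she needs.

\paragraph{Nonnegative prices}
Now $f_{i+1}=Ff_i$ for all $i$. Say that $v$ \emph{drops} at time $i$ if
$f_i(v)<f_{i-1}(v)$. If $v$ drops at time $i+1\ge2$, then some successor
$v'$ drops at time $i$ and satisfies $f_i(v')\le f_{i+1}(v)$. For
Player~1 take a minimising successor, and for Player~2 any successor
that drops. A drop at time $k$ thus yields vertices $v_1,\dots,v_k$ such
that $v_i$ drops at time $i$ and $f_1(v_1)\le\dots\le f_k(v_k)$. They
are distinct, since $v_i=v_j$ with $i<j$ would give $f_j(v_j)<f_i(v_i)$.
Hence $k\le n$, and $n$ iterations suffice. \qed

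\end{document}
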